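\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\mk}{\Bbbk}
\newcommand{\SG}{\mathrm{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\OSp}{\mathsf{OSp}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ini}{\mathrm{in}}
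\newcommand{\tr}{\mathsf{t}}
\newcommand{\oa}{\bar{0}}
\newcommand{\ob}{\bar{1}}
\newcommand{\lbr}{[\![}
\newcommand{\rbr}{]\!]}

\title{Ringel duals of Brauer algebras by counting words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Coulembier's Ringel duality between the Brauer algebra and a category of representations of the orthosymplectic super group. That tensor space is a tilting module follows from counting words in a basis, and its completeness is read off from weight spaces. We use no invariant theory and no highest weight theory of super groups, and we need no condition on the even dimension. The same count applies to the walled and the periplectic Brauer algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Ringel duality links diagram algebras to super groups. It underlies the construction of abelian envelopes in \cite{EHS} and has been developed in general form in \cite{BS, FG}. For the Brauer algebra the basic result is due to Coulembier \cite[Theorem~5.1.1]{Co}. Take an orthosymplectic space $V$ of type $(m|2n)$ with $\min(m,n)\ge r$, over a field in which $r!\neq0$. Then
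$$T^r\;=\;V^{\otimes r}\oplus V^{\otimes (r-2)}\oplus\cdots$$
is a complete tilting module for the quasi-hereditary cover of the Brauer algebra $\cB_r(m-2n)$. The Ringel dual is the centraliser of the Brauer algebra on $V^{\otimes r}$, and its modules form a category of representations of $\OSp(V)$.

The proof in \cite{Co} is the only one we know of. It derives the tilting property from an Ext-criterion, by showing that $T^r$ is injective over the subalgebra of diagrams without cups. This uses a filtration of $T^r$, both fundamental theorems of invariant theory for $\mathsf{O}(m)\times\GL(2n)$, and the projectivity and semisimplicity of an auxiliary algebra of coloured diagrams. Completeness is then deduced from a theory of centraliser coalgebras and from highest weight theory for $\OSp(V)$.

We replace this by a count. Let the basis vector $e_a$, placed in position $i$ of a tensor, point to position $i+a$. In any basis tensor, the pairs of positions which point to each other form a partial matching. Sorting basis tensors by this matching gives an inequality of dimensions, which forces the filtration of $T^r$ by cups to be a standard filtration. Completeness follows from the weight spaces of the tensors $e_1\otimes\cdots\otimes e_k$. The only outside results needed are those which give the statement its meaning: the action on tensor space, the quasi-hereditary structure and Ringel's classification of tilting modules. We assume only $n\ge r$. We also prove directly, by the same device, that the Ringel dual describes representations of $\OSp(V)$.

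Several ingredients have a history. The filtration by cups goes back to Weyl's traceless tensors; see \cite{DS, Hu} for classical groups in arbitrary characteristic. Weight spaces are used as summands for the Brauer algebra in \cite{Do}. Arranging for quadrics to have coprime initial monomials is a standard Gr\"obner basis technique, applied to inner products in \cite{CW}. For an ordinary symplectic space, exactly our initial terms of the quadrics were found by Pandey, Tarasova and Walther \cite[\S 3.3]{PTW} in work on nullcones. They use a reverse lexicographic order, whereas we obtain these terms from the identity~\eqref{eqEnergy}. The isometry in Lemma~\ref{LemGen} is a super version of Wall's parametrisation \cite{Wa}.

Section~\ref{SecPrel} sets up the Brauer algebra and its action. Section~\ref{SecRingel} contains the whole proof of \cite[Theorem~5.1.1]{Co}, and Section~\ref{SecSchur} passes from the centraliser algebra to the super group. Section~\ref{SecApp} gives consequences and variants, including a proof of \cite[Conjecture~5.3.1]{Co}. The results we quote on tilting modules are stated in Appendix~\ref{AppRingel}.

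\subsection*{Notation}
We work over an algebraically closed field $\mk$ of characteristic $p\ge0$, and mostly keep the notation of \cite{Co}. Intervals of integers are written $\lbr a,b\rbr$. Let $J(r)$ be the set of $j\in\lbr0,r\rbr$ with $r-j$ even, and $\Lambda_r$ the set of partitions with size in $J(r)$. The Specht module of the symmetric group $\SG_k$ for $\lambda\vdash k$ is $S(\lambda)$. A super space has type $(m|n)$ if its even and odd parts have dimensions $m$ and $n$, and $\dim$ always means total dimension. Modules over algebras are finite dimensional and carry no $\mathbb{Z}/2$-grading.

\section{Diagram categories and tensor space}\label{SecPrel}

\subsection{The Brauer category}

\subsubsection{}\label{DefB}
For $\delta\in\mk$, the Brauer category of \cite{LZ1} has objects $[0],[1],\dots$, and $\Hom([i],[j])$ has as basis the pairings of $i$ source points and $j$ target points. These diagrams are composed by stacking, each closed loop giving a factor $\delta$. A \emph{cap} is a pair of source points and a \emph{cup} is a pair of target points. Exchanging source and target gives an anti-involution $b\mapsto b^\ast$. We put
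$$\cB_r(\delta)=\End([r])\qquad\mbox{and}\qquad B=\cB^{\cc}_r(\delta)=\bigoplus_{i,j\in J(r)}\Hom([i],[j]).$$
The identity morphisms decompose every $B$-module as $M=\bigoplus_{j\in J(r)}M_j$. We call $M_j$ the part of \emph{degree} $j$.

Let $\cR\subset B$ be the subalgebra spanned by the diagrams without cups. For $k\in J(r)$, a $\mk\SG_k$-module $N$ is an $\cR$-module concentrated in degree $k$, and we set $\Delta(N)=B\otimes_{\cR}N$.

\begin{prop}[{\cite[Theorems~8.4.1 and~8.5.1]{CZ}}]\label{PropQH}
\leavevmode
\begin{enumerate}[(i)]
\item Order $\Lambda_r$ by $\mu<\lambda\Leftrightarrow|\mu|>|\lambda|$. For $p\notin\lbr2,r\rbr$, the algebra $B$ is quasi-hereditary with this poset, and its standard modules are $\Delta(\lambda)=\Delta(S(\lambda))$.
\item Unless $\delta=0$ and $r$ is even, $B$ is Morita equivalent to $\cB_r(\delta)$.
\end{enumerate}
\end{prop}

\subsubsection{}\label{Standard}
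Let $c(j,k)$ be the number of partial matchings of $j$ points which leave exactly $k$ points unmatched. A diagram $[k]\to[j]$ with a cap kills $1\otimes N\subset\Delta(N)$. A diagram $[k]\to[j]$ without caps is determined by its cups, up to precomposition with an element of $\SG_k$. Hence
\begin{equation}\label{eqDelta}
\dim\Delta(N)_j\;\le\; c(j,k)\dim N.
\end{equation}

Now let $p\notin\lbr2,r\rbr$. Then $\Delta(\lambda)$ vanishes in degrees below $|\lambda|$ and is generated by its part $S(\lambda)$ of degree $|\lambda|$. This has two consequences.
\begin{enumerate}[(a)]
\item By Proposition~\ref{PropRingel}(i), the indecomposable tilting module $T(\lambda)$ also vanishes in degrees below $|\lambda|$ and equals $S(\lambda)$ in degree $|\lambda|$.
\item The simple head of $\Delta(\lambda)$ has lowest degree $|\lambda|$. The duality on $B$-modules defined by $\ast$ preserves degrees, so it preserves the order on the simple modules. It therefore exchanges standard and costandard modules.
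\end{enumerate}

\subsection{Tensor space}

\subsubsection{}\label{DefT}
Let $V$ be a super space of type $(m|2n)$ with a non-degenerate even supersymmetric form $\langle\cdot,\cdot\rangle$. Let $\GG=\OSp(V)$ be its super group of isometries, and set $\delta=m-2n$. Brauer diagrams act on the tensor powers of $V$ by even $\GG$-morphisms, see \cite{LZ1, LZ2}: a crossing acts by the signed flip, a cap by the form, and a cup inserts the dual tensor $\gamma\in V\otimes V$. We obtain a $B$-module and an algebra
$$T^r=\bigoplus_{j\in J(r)}V^{\otimes j}\qquad\mbox{and}\qquad\cS^o_r(V)=\End_{\cB_r(\delta)}(V^{\otimes r}).$$
The diagram $[2j]\to[0]$ which pairs $i$ with $j+i$ defines a non-degenerate $\GG$-invariant form on $V^{\otimes j}$. The orthogonal sum of these forms satisfies
\begin{equation}\label{eqAdj}
\langle bx,y\rangle=\langle x,b^\ast y\rangle\qquad\mbox{for $b\in B$ and $x,y\in T^r$,}
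\end{equation}
because for a diagram $b$ both sides are given by the same pairing of points.

Let $C_k\subset V^{\otimes k}$ be the sum of the images of the $\binom k2$ maps $V^{\otimes(k-2)}\to V^{\otimes k}$ which insert one cup. It contains the image of every diagram $[i]\to[k]$ with $i<k$. We set $Q_k=V^{\otimes k}/C_k$.

\subsubsection{Letters}\label{Letters}
Assume $p\ne2$. Choose a basis of $V_{\oa}$ and a symplectic basis $e_{\pm1},\dots,e_{\pm n}$ of $V_{\ob}$, with $e_a$ paired to $e_{-a}$. We call all these basis vectors \emph{letters}. The \emph{step} of $e_a$ is $a$, and the step of an even letter is $0$. We have
\begin{equation}\label{eqCup}
\gamma\;=\;\gamma_0+\sum_{0<|a|\le n}\pm\, e_a\otimes e_{-a},\qquad\mbox{with $\gamma_0\in V_{\oa}\otimes V_{\oa}$.}
\end{equation}

\subsubsection{Weight spaces}\label{Weight}
The torus $(\mk^\times)^n\subset\GG(\mk)$ fixes $V_{\oa}$ and scales $e_{\pm a}$ by $t_a^{\pm1}$, for $a>0$. For $k\in J(r)$ with $k\le n$, let $\pi_k$ be the projection of $T^r$ onto the weight space of the character $t_1\cdots t_k$. It commutes with $B$. A tensor product of letters with this weight contains each of $e_1,\dots,e_k$. So $\pi_k$ vanishes in degrees below $k$, and $\pi_kV^{\otimes k}$ has as basis the $k!$ permutations of
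$$z_k=e_1\otimes\cdots\otimes e_k.$$
In particular $\pi_kV^{\otimes k}$ is the regular representation of $\SG_k$.

\section{Ringel duality for Brauer algebras}\label{SecRingel}

\subsection{The tilting module}
The following is \cite[Theorem~5.1.1]{Co} without its hypothesis $m\ge r$.

\begin{thm}\label{ThmMain}
Let $p\notin\lbr2,r\rbr$ and $n\ge r$. Then the $\cB^{\cc}_r(\delta)$-module $T^r$ is a complete tilting module, and $\cS^o_r(V)$ is a Ringel dual of $\cB^{\cc}_r(\delta)$.
\end{thm}

If $p=2$, then $r\le1$ and $B=\mk$, and the theorem is trivial. We therefore assume $p\neq2$. The first lemma below is the heart of the proof, and the second is formal.

\begin{lemma}\label{LemCount}
For $j\le n$ we have $\;\sum_{k\in J(j)}c(j,k)\dim Q_k\le\dim V^{\otimes j}$.
\end{lemma}
\begin{proof}
A \emph{word} on a subset $I\subset\lbr1,j\rbr$ assigns a letter to each position $i\in I$. Read from left to right, the words on $I$ form a basis of $V^{\otimes|I|}$. Write $a_i$ for the step of the letter in position $i$. A pair of positions $i<i'$ is a \emph{link} of the word if $i+a_i=i'$ and $i'+a_{i'}=i$. Distinct links are disjoint, so the links form a partial matching.

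We claim that the words on $I$ without links span $Q_{|I|}$. Define the \emph{energy} of a word to be $\sum_{i\in I}(2i+a_i)^2$. Steps $a$ and $-a$ in positions $i<i'$ contribute
\begin{equation}\label{eqEnergy}
(2i+a)^2+(2i'-a)^2\;=\;2(i+i')^2+2\big(a-(i'-i)\big)^2,
\end{equation}
which has its unique minimum at $a=i'-i$. Suppose that $i<i'$ is a link of a word $w$. Remove the two letters in these positions and insert a cup there. By \eqref{eqCup} and \eqref{eqEnergy}, the resulting element of $C_{|I|}$ is $\pm w$ plus a linear combination of words of higher energy. There are finitely many words, so the claim follows by descending induction on the energy.

Now fix a partial matching of $\lbr1,j\rbr$, with set of unmatched positions $I$. A word on $\lbr1,j\rbr$ has precisely this matching as its set of links if and only if each matched pair $i<i'$ carries the letters $e_{i'-i},e_{i-i'}$ and the restriction to $I$ has no links. These letters exist since $j\le n$. By the claim, there are at least $\dim Q_{|I|}$ such words. Summing over all partial matchings proves the lemma.
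\end{proof}

\begin{lemma}\label{LemEnd}
Let $n\ge r$. Restriction to $V^{\otimes r}$ is an isomorphism $\End_B(T^r)\to\cS^o_r(V)$, and this algebra is isomorphic to its opposite.
\end{lemma}
\begin{proof}
Let $\iota_j:V^{\otimes j}\to V^{\otimes r}$ append $(r-j)/2$ cups. Then $\iota_j$ is injective and $\iota_j^\ast$ is surjective. Any $\phi\in\cS^o_r(V)$ commutes with $\iota_j\iota_j^\ast$, so it preserves the image of $\iota_j$. Thus there is a unique $\phi_j$ with $\iota_j\phi_j=\phi\iota_j$. From $\iota_j\phi_j\iota_j^\ast=\phi\iota_j\iota_j^\ast=\iota_j\iota_j^\ast\phi$ we get $\phi_j\iota_j^\ast=\iota_j^\ast\phi$. For a diagram $b:[j]\to[l]$ we have $\iota_lb\iota_j^\ast\in\cB_r(\delta)$, so
$$\iota_l(\phi_lb)\iota_j^\ast=\phi\,\iota_lb\iota_j^\ast=\iota_lb\iota_j^\ast\,\phi=\iota_l(b\phi_j)\iota_j^\ast.$$
Hence $\phi_lb=b\phi_j$, and $\bigoplus_j\phi_j$ is the unique $B$-linear extension of $\phi$. By \eqref{eqAdj}, taking adjoints is an anti-automorphism of $\End_B(T^r)$.
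\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Let $F^k\subset T^r$ be the submodule generated by the parts of degree at most $k$. For $k\in J(r)$, the quotient $F^k/F^{k-2}$ vanishes in degrees below $k$ and is generated by its part of degree $k$, which is $Q_k$. This part is therefore an $\cR$-submodule, and we obtain a surjection
\begin{equation}\label{eqSurj}
\Delta(Q_k)\twoheadrightarrow F^k/F^{k-2}.
\end{equation}
In each degree $j$, it follows from \eqref{eqSurj}, \eqref{eqDelta} and Lemma~\ref{LemCount} that
$$\dim V^{\otimes j}\;\le\;\sum_k\dim\Delta(Q_k)_j\;\le\;\sum_kc(j,k)\dim Q_k\;\le\;\dim V^{\otimes j}.$$
So all the maps \eqref{eqSurj} are isomorphisms. By Maschke's theorem $Q_k$ is a direct sum of Specht modules, so $T^r$ has a $\Delta$-flag. By \eqref{eqAdj} it is self-dual, so it also has a $\nabla$-flag by \ref{Standard}(b). Thus $T^r$ is tilting.

For $k\in J(r)$, the direct summand $\pi_kT^r$ is then a direct sum of modules $T(\lambda)$. By \ref{Weight}, it vanishes in degrees below $k$ and equals $\mk\SG_k$ in degree $k$. By \ref{Standard}(a), only $\lambda$ with $|\lambda|\ge k$ occur, and every $\lambda\vdash k$ does occur. Hence $T^r$ is complete. Its Ringel dual $\End_B(T^r)^{\op}$ is isomorphic to $\cS^o_r(V)$ by Lemma~\ref{LemEnd}.
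\end{proof}

\begin{rem}
\begin{enumerate}[(i)]
\item Every integer has the form $m-2n$ with $n\ge r$. By Proposition~\ref{PropQH}(ii), the theorem thus gives the Ringel dual of $\cB_r(\delta)$ itself for every integral $\delta$, provided $\delta\ne0$ in $\mk$ or $r$ is odd.
\item The proof of \cite[Lemma~5.1.5]{Co} uses semisimplicity of centraliser algebras of $\mathsf{O}(m)\times\GL(2n)$. This can fail for $p>r$. For $r=2$ and $m=p=3$, the algebra $\End_{\mathsf{O}(3)}(\mk\oplus V_{\oa}^{\otimes2})$ has the cup in its radical. The proof above covers such cases.
\end{enumerate}
\end{rem}

\section{Super Schur algebras}\label{SecSchur}

\subsection{The orthosymplectic super group}
In this section $p\neq2$. Let $\cO$ be the coordinate algebra of $\GG$. Representations of $\GG$ are finite dimensional $\cO$-super comodules, with even morphisms. Let $\Rep^{(r)}\GG$ be the full subcategory of subquotients of direct sums of copies of $V^{\otimes r}$.

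\begin{thm}\label{ThmGroup}
Let $p\notin\lbr2,r\rbr$ and $n\ge r$. Then $\Rep^{(r)}\GG$ is equivalent to the category of $\cS^o_r(V)$-modules. Hence it is Ringel dual to the category of $\cB^{\cc}_r(\delta)$-modules.
\end{thm}

Let $H_k=C_k^\perp\subset V^{\otimes k}$ be the representation on traceless tensors. By \eqref{eqAdj}, it is the common kernel of the $\binom k2$ contractions $V^{\otimes k}\to V^{\otimes(k-2)}$. We first show that $z_k$ generates $H_k$.

\subsubsection{}
Fix $k\in\lbr1,n\rbr$. Let $P$ be the free commutative super algebra on the coordinates of $k$ generic \emph{odd} vectors $v_1,\dots,v_k\in V\otimes P$. As coordinates we take $x_{i,e}=\langle v_i,e\rangle$, where $e$ runs over the letters. The variables $x_{i,a}:=x_{i,e_a}$ are even and the others are odd. Put
$$q_{ij}=\langle v_i,v_j\rangle=-q_{ji},\qquad X=(x_{i,a})_{1\le i,a\le k},\qquad d=\det X,\qquad A=P/(q_{ij}\mid i<j).$$
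As in \eqref{eqCup}, $q_{ij}$ is $\sum_a\pm x_{i,a}x_{j,-a}$ plus a combination of terms $x_{i,e}x_{j,e'}$ with even letters $e,e'$.

\begin{lemma}\label{LemDet}
The element $d$ is not a zero divisor in $A$.
\end{lemma}
\begin{proof}
Give $x_{i,e}$ the energy $(2i+a)^2$, where $a$ is the step of $e$, and extend additively to monomials. By \eqref{eqEnergy} and the rearrangement inequality, $q_{ij}$ (for $i<j$) and $d$ each have a unique monomial of least energy, namely
$$\ini(q_{ij})=x_{i,j-i}\,x_{j,i-j}\qquad\mbox{and}\qquad\ini(d)=\prod_{i=1}^kx_{i,k+1-i}.$$
These monomials involve only even variables. They are pairwise coprime, since $x_{l,a}$ occurs in $\ini(q_{ij})$ only if $\{l,l+a\}=\{i,j\}$, and in $\ini(d)$ only if $l+a=k+1$.

So every monomial of $P$ is uniquely of the form $w\,\ini(d)^t\prod_{i<j}\ini(q_{ij})^{\alpha_{ij}}$, where the monomial $w$ is divisible by none of these initial monomials. Up to sign, the product $w\,d^t\prod_{i<j}q_{ij}^{\alpha_{ij}}$ equals this monomial plus terms of the same degree and higher energy. Hence these products form a basis of $P$. Those with $\alpha\neq0$ span the ideal generated by the $q_{ij}$. The elements $w\,d^t$ thus form a basis of $A$, which multiplication by $d$ maps injectively into itself.
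\end{proof}

\begin{lemma}\label{LemGen}
For $k\le n$, the $\GG$-representation $H_k$ is generated by $z_k$.
\end{lemma}
\begin{proof}
We may assume $k\ge1$. Set $R=A[d^{-1}]$. We first construct $g\in\GG(R)$ with $ge_i=v_i$ for $i\in\lbr1,k\rbr$. Let $Y=X^{-1}$, and consider the odd vectors $u_i=v_i-e_i$ in $V\otimes R$. They satisfy $\langle u_i,e_j\rangle=X_{ij}$ and have Gram matrix $\Gamma=X^{\tr}-X$, so that
$$Y^{\tr}\Gamma Y\;=\;Y-Y^{\tr}\;=\;Y\Gamma Y^{\tr}.$$
Define an even $R$-linear endomorphism of $V\otimes R$ by
$$g(x)\;=\;x+\sum_{i,j}u_iY_{ij}\langle u_j,x\rangle\;=\;x-\sum_{i,j}\langle x,u_j\rangle Y_{ij}u_i.$$
The two expressions agree by the sign rule, and $ge_l=e_l+u_l=v_l$. With the row $\xi=(\langle x,u_i\rangle)_i$ and the column $\eta=(\langle u_i,y\rangle)_i$, we find
$$\langle gx,gy\rangle-\langle x,y\rangle\;=\;\xi\,(Y-Y^{\tr}-Y^{\tr}\Gamma Y)\,\eta\;=\;0.$$
The same matrix identities show that replacing $Y$ by $-Y^{\tr}$ gives an inverse of $g$. So $g\in\GG(R)$.

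Let $Z\subset H_k$ be the subrepresentation generated by $z_k$, and let $f$ be a linear functional on $V^{\otimes k}$ which vanishes on $Z$. We must show that it vanishes on $H_k$. The assignment $f\mapsto\hat f=f(v_1\otimes\cdots\otimes v_k)$ identifies functionals on $V^{\otimes k}$ with the elements of $P$ which are linear in each $v_i$. Over $R$ we have $v_1\otimes\cdots\otimes v_k=gz_k\in Z\otimes R$. So $\hat f$ is zero in $R$, and hence in $A$ by Lemma~\ref{LemDet}. Taking multilinear parts, we get $\hat f=\sum_{i<j}q_{ij}h_{ij}$, with $h_{ij}$ multilinear in the remaining $k-2$ vectors. This says that $f$ is a sum of functionals which factor through contractions, so $f$ vanishes on $H_k$.
\end{proof}

\subsubsection{}\label{Dual}
The convolution algebra $\cO^\ast$ acts on each comodule $c:M\to M\otimes\cO$ by $u\mapsto(\id\otimes u)\circ c$. As for any coalgebra, subcomodules and comodule maps are the same as $\cO^\ast$-submodules and $\cO^\ast$-linear maps. The parity automorphism of $V$ lies in $\GG(\mk)\subset\cO^\ast$, and it acts as the parity automorphism on all tensor powers of $V$ and all objects of $\Rep^{(r)}\GG$. For these representations, $\cO^\ast$-submodules are therefore graded and $\cO^\ast$-linear maps are even.

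Let $U\subset\End_B(T^r)$ be the image of $\cO^\ast$. By linear independence of characters, $\pi_k$ is a linear combination of elements of the torus, so $\pi_k\in U$.

\begin{proof}[Proof of Theorem~\ref{ThmGroup}]
We show that $U=\End_B(T^r)$. Fix $k\in J(r)$. Let $\zeta$ be the functional on $V^{\otimes k}$ which gives the coefficient of the word $z_k$, and set $\epsilon(x)=\zeta(x)z_k$. By Lemma~\ref{LemGen} we have $Uz_k=H_k$.

Dually, $\zeta U$ contains every functional which vanishes on $C_k$. Indeed, $\zeta=\pm\langle z',\cdot\rangle$ for the $\GG(\mk)$-translate $z'=e_{-1}\otimes\cdots\otimes e_{-k}$ of $z_k$. The common kernel $K$ of $\zeta U$ is a subrepresentation, so $K^\perp$ is a subrepresentation containing $z'$. Hence $K^\perp\supset H_k$, which means $K\subset C_k$. Consequently every linear map $V^{\otimes k}\to H_k$ which kills $C_k$ has the form $\sum_is_i\epsilon s_i'$, with $s_i,s_i'\in U$.

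Suppose that $\phi\in\End_B(T^r)$ vanishes in degrees below $k$. It commutes with cups and caps, so on $V^{\otimes k}$ it kills $C_k$ and has image in $H_k$. There we can write $\phi=\sum_is_i\epsilon s_i'$. Since $\phi$, $s_i$ and $s_i'$ commute with $\SG_k$, summing over conjugates gives
$$k!\,\phi\;=\;\sum_is_i\Big(\sum_{\sigma\in\SG_k}\sigma\epsilon\sigma^{-1}\Big)s_i'\;=\;\sum_is_i\pi_ks_i'\qquad\mbox{on $V^{\otimes k}$.}$$
The right-hand side is an element of $U$ which vanishes in degrees below $k$. As $k!\neq0$ in $\mk$, we can subtract an element of $U$ from $\phi$ to make it vanish in degree $k$ as well. Induction on $k$ gives $U=\End_B(T^r)$.

By Lemma~\ref{LemEnd}, the image of $\cO^\ast$ in $\End_{\mk}(V^{\otimes r})$ is therefore $\cS^o_r(V)$. By \ref{Dual}, this identifies $\Rep^{(r)}\GG$ with the full category of $\cS^o_r(V)$-modules which are subquotients of direct sums of copies of $V^{\otimes r}$. Since $V^{\otimes r}$ is a faithful module, all modules are of this form.
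\end{proof}

\begin{rem}
In \cite{Co}, the image of $\cO^\ast$ is identified with the centraliser algebra through the general statement \cite[Lemma~3.2.3]{Co}, which has no condition on $V$. In that generality the statement fails. For $V$ of type $(1|1)$, the walled Brauer algebra $\cB_{1,1}(0)$ acts on $V\otimes V^\ast$ through a square-zero operator of rank one, whose centraliser has dimension $10$. But $\GL(V)$ acts by triangular $4\times4$ matrices with two diagonal entries equal to $1$, so its matrix coefficients span a space of dimension at most $9$. This is why we have given a full argument, in the range needed for the duality.
\end{rem}

\section{Applications}\label{SecApp}

\subsection{Invariant theory}
The following consequences, drawn in \cite[\S6.1]{Co} for $m\ge r$, now hold for all $m$.

\begin{cor}
Let $p\ne2$, $p\notin\lbr2,r\rbr$ and $n\ge r$. Then $\Rep^{(r)}\OSp(V)$ is a highest weight category, determined up to equivalence by $r$ and $\delta\in\mk$. Moreover, $\cB_r(\delta)\to\End_{\OSp(V)}(V^{\otimes r})$ is an isomorphism.
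\end{cor}
\begin{proof}
Combine Theorems~\ref{ThmMain} and~\ref{ThmGroup} with Proposition~\ref{PropRingel}(ii). For the last statement, restrict the isomorphism $B\simeq\End_U(T^r)$ to degree $r$.
\end{proof}

\subsection{The walled and the periplectic Brauer algebra}

\subsubsection{}
For $V$ of type $(m|n)$ and $\delta=m-n$, the oriented version $\cB^{\cc}_{r,s}(\delta)$ of $B$ acts on
$$T^{r,s}=\bigoplus_{i=0}^{\min(r,s)}V^{\otimes(r-i)}\otimes(V^\ast)^{\otimes(s-i)}.$$
For $V$ of type $(n|n)$ with an odd form, the periplectic version $\cA^{\cc}_r$ of $B$ acts on $T^r$, see \cite{KT}. Let $\cS^g_{r,s}(V)$ and $\cS^p_r(V)$ be the centralisers of the walled and the periplectic Brauer algebra on the summand of top degree.

For $p$ as in the theorem below, both algebras are quasi-hereditary, see \cite[\S8]{CZ} and \cite{CoP}. As in Proposition~\ref{PropQH}(i), the order is by degree and the standard modules are induced from the subalgebra of diagrams without cups. In the walled case $\SG_k\times\SG_l$ takes the place of $\SG_k$.

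Part (i) of the next theorem contains \cite[Theorem~5.2.1]{Co}. Part (ii) contains \cite[Conjecture~5.3.1]{Co}, which was deduced there from \cite{EnS} for $\mk=\mathbb{C}$ and $n\ge8r$. Here we consider only the centraliser algebras, and do not prove an analogue of Theorem~\ref{ThmGroup}.

\begin{thm}
\leavevmode
\begin{enumerate}[(i)]
\item Let $p\notin\lbr2,\max(r,s)\rbr$ and $m+n\ge r+s$. Then $T^{r,s}$ is a complete tilting module for $\cB^{\cc}_{r,s}(\delta)$, with Ringel dual $\cS^g_{r,s}(V)$.
\item Let $p\notin\lbr2,r\rbr$ and $n\ge r$. Then $T^r$ is a complete tilting module for $\cA^{\cc}_r$, with Ringel dual $\cS^p_r(V)$.
\end{enumerate}
\end{thm}
\begin{proof}
In case (i), take as letters a homogeneous basis $e_1,\dots,e_{m+n}$ of $V$ and the dual basis $e_{-1},\dots,e_{-m-n}$ of $V^\ast$. In case (ii), take a basis $e_1,\dots,e_n$ of $V_{\oa}$ and the dual basis $e_{-1},\dots,e_{-n}$ of $V_{\ob}$. A cup inserts $\sum_a\pm e_a\otimes e_{-a}$, summed over $a>0$ in case (i) and over $a\neq0$ in case (ii). In case (i), the possible links are exactly the pairs of a $V$-position and a $V^\ast$-position, which are also the possible cups, and $c(j,k)$ counts only matchings by such pairs. With these conventions, \eqref{eqDelta}, Lemma~\ref{LemCount} and the construction of the $\Delta$-flag hold with the same proofs, since signs play no role in them.

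The linear dual of tensor space is a right module, on which a cap acts by inserting $\sum_a\pm e_a^\ast\otimes e_{-a}^\ast$. The same argument, with cups and caps exchanged, gives it a flag of standard right modules. Dualising gives a $\nabla$-flag of tensor space.

Completeness follows as before. In case (ii) we use the weight space of $z_k$, and in case (i) that of $z_k\otimes e_{-k-1}\otimes\cdots\otimes e_{-k-l}$, whose lowest degree part is $\mk[\SG_k\times\SG_l]$.

The proof of the first assertion of Lemma~\ref{LemEnd} is unchanged. In case (i), transposition gives $\cS^g_{r,s}(V)^{\op}\simeq\cS^g_{r,s}(V^\ast)$, and $V^\ast\simeq V$ as super spaces. In case (ii), \eqref{eqAdj} holds up to a sign for each diagram $b:[r]\to[r]$, so taking adjoints on $V^{\otimes r}$ gives $\cS^p_r(V)^{\op}\simeq\cS^p_r(V)$.
\end{proof}

\appendix

\section{Ringel duality}\label{AppRingel}

\subsection{Tilting modules}
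Let $D$ be a quasi-hereditary algebra with poset $\Lambda$. A $D$-module is \emph{tilting} if it has both a $\Delta$-flag and a $\nabla$-flag, that is, filtrations by standard and by costandard modules. A tilting module $T$ is \emph{complete} if every indecomposable tilting module is isomorphic to a direct summand of it. In that case $\End_D(T)^{\op}$ is called a \emph{Ringel dual} of $D$. It is unique up to Morita equivalence.

\begin{prop}[{\cite{Ri}}]\label{PropRingel}
\leavevmode
\begin{enumerate}[(i)]
\item Direct summands of tilting modules are tilting. The indecomposable tilting modules are labelled as $T(\lambda)$, $\lambda\in\Lambda$, where $T(\lambda)$ has a $\Delta$-flag in which $\Delta(\lambda)$ occurs once and every other term is some $\Delta(\mu)$ with $\mu<\lambda$.
\item If $T$ is a complete tilting module and $E=\End_D(T)$, then $E^{\op}$ is quasi-hereditary and $D\to\End_E(T)$ is an isomorphism.
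\end{enumerate}
\end{prop}

\end{document}
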